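\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On Carlitz's zero divisor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
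\noindent Let $p$ be a prime and let $K$ be a field of characteristic zero. We prove that every zero divisor in the ring of $K$-valued arithmetic functions under the Lucas product is nilpotent, as Carlitz conjectured in 1966. We also determine the regular convolutions with this property; the unitary convolution is one of them. In the other direction, we construct a function whose unitary square is zero and whose support contains infinitely many pairwise coprime integers, which answers a question of Snellman in the negative. The positive results follow from a McCoy theorem for monomial quotients of power series rings in any number of variables: if $fg=0$ and a monomial $u$ of degree $d$ occurs in $g$, then $uf^{d+1}=0$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Which arithmetic functions are zero divisors? For the Dirichlet product only the zero function is, and Cashwell and Everett showed in 1959 that the ring is even a unique factorization domain \cite{CE59}. Zero divisors appear once terms are dropped from the convolution sum. The classical example is the \emph{unitary convolution}
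$$
(f\oplus g)(n)=\sum_{ab=n,\ \gcd(a,b)=1}f(a)g(b),
$$
which goes back to Vaidyanathaswamy \cite{Vaidy31} and was studied by Cohen \cite{Cohen60}. In 1963 Narkiewicz \cite{Narkiewicz63} placed both products in one family, the \emph{regular convolutions}, and classified its members. In 1966 Carlitz \cite{Carlitz66} considered an additive counterpart. Given a prime $p$ and a field $K$, the \emph{Lucas product} of $f,g\colon\{0,1,2,\ldots\}\to K$ is
$$
(f*g)(n)=\sum_{0\leq k\leq n,\ p\,\nmid\binom{n}{k}}f(k)g(n-k).
$$
We denote the resulting commutative ring by $\cL_p(K)$. Its units are the functions with $f(0)\neq0$. In positive characteristic, the Frobenius map shows that all other functions are nilpotent. In characteristic zero many non-units are not zero divisors, and Carlitz conjectured that a zero divisor must be nilpotent. Accounts of the Lucas ring and of this conjecture are given by Subbarao \cite{Subbarao72} and Sivaramakrishnan \cite{Siva07}. We know of no earlier proof for any $p$.

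A parallel problem for the unitary convolution was posed by Snellman in 2002. He calls a function $f$ \emph{of polynomial type} if there is a finite set of primes such that every integer in the support of $f$ is divisible by one of them. He shows that such functions are nilpotent, and asks whether all nilpotent elements, and all zero divisors, are of this form \cite[Question 5.9]{Snellman04}. He points out that a positive answer would make the set of zero divisors a prime ideal.

The closest earlier result known to us comes from the theory of permutation groups. In his proof of a conjecture of Cameron, Pouzet \cite{Pouzet08} used Ramsey's theorem to describe the supports of \emph{homogeneous} zero divisors in the set algebra, which is a subring of $\cL_2(K)$; see Theorem \ref{pouzet} below. This does not settle either problem, since a function need not be nilpotent when all of its homogeneous components are.

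Here we settle both problems. Write $s_p(n)$ for the sum of the digits of $n$ in base $p$.

\begin{letterthm}[Theorem \ref{lucas_theorem}]\label{thmA}
Let $K$ be a field of characteristic zero. Every zero divisor in $\cL_p(K)$ is nilpotent. More precisely, if $f*g=0$ and $g(n)\neq0$, then $f^{2s_p(n)+1}=0$.
\end{letterthm}

The exponent is optimal whenever $p-1$ divides $s_p(n)$, in the sense of Proposition \ref{sharp}.

All the rings above are quotients of a power series ring in infinitely many variables by a closed monomial ideal. We write such a quotient as $K[[\Delta]]$, where $\Delta$ is the set of surviving monomials. A theorem of McCoy \cite{McCoy42} says that a zero divisor in a polynomial ring is killed by a non-zero constant. Theorem \ref{thmA} rests on the following analogue, in which one non-zero coefficient of $g$ controls all of $f$.

\begin{letterthm}[Theorem \ref{mccoy}]\label{thmB}
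Let $K$ be an integral domain, and let $f,g\in K[[\Delta]]$ satisfy $fg=0$. If a monomial $u$ of degree $d$ occurs in $g$, then $uf^{d+1}=0$.
\end{letterthm}

A regular convolution is specified by choosing, for each prime $q$, a partition $\pi_q$ of the positive integers into arithmetic progressions, called blocks. Theorem \ref{thmB} tells us exactly when the analogue of Carlitz's conjecture holds.

\begin{letterthm}[Theorem \ref{regular_theorem}]\label{thmC}
Consider the ring of arithmetic functions with values in an integral domain, under a regular convolution. All of its zero divisors are nilpotent if and only if, for each prime $q$, either $\pi_q$ has a single block or the blocks of $\pi_q$ have bounded length.
\end{letterthm}

In particular, the zero divisors for the unitary convolution do form a prime ideal. The description of this ideal proposed in Snellman's question, however, is false.

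\begin{letterthm}[Theorem \ref{counterexample}]\label{thmD}
There is an arithmetic function $f$ with values in $\{0,1,-1\}$ such that $f\oplus f=0$ and $f(n)=1$ for infinitely many pairwise coprime integers $n$. Thus $f$ is nilpotent and is not of polynomial type.
\end{letterthm}

The usual way to show that a product of power series is non-zero is to multiply leading terms. This fails here, because the product of the leading monomials may vanish. Instead, we differentiate the relation $fg=0$ until the chosen coefficient of $g$ becomes a constant term. Derivatives are not defined on $K[[\Delta]]$, but the finitely many that we need all make sense modulo the annihilator of $u$. The induction is then a classical one from differential algebra, by which a differential ideal containing $ab$ contains $a^{k+1}b^{(k)}$ \cite[Chapter I]{Kolchin73}.

After fixing notation in \S\ref{sec:preliminaries}, we carry out this argument in \S\ref{sec:mccoy}. Theorem \ref{thmA} is deduced in \S\ref{sec:lucas} and Theorem \ref{thmC} in \S\ref{sec:regular}. In \S\ref{sec:snellman} we prove Theorem \ref{thmD} by substituting a quadratic form into itself along an infinite binary tree. We also show there that counterexamples must have unbounded degree, and that the domain obtained by dividing out the zero divisors does not have unique factorization.

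\section{Preliminaries}\label{sec:preliminaries}

All rings are commutative with $1\neq0$, and $0$ counts as a zero divisor. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.

Let $K$ be a ring and let $X$ be a set of variables. By $K[[X]]$ we mean the ring of \emph{all} formal sums $F=\sum_vF_vv$, where $v$ runs over the monomials in $X$ and $F_v\in K$. Multiplication is well defined because a monomial has finitely many divisors. We put $\supp F=\{v\mid F_v\neq0\}$, and say that $v$ \emph{occurs} in $F$ if $v\in\supp F$.

\begin{definition}
An \emph{order ideal} is a non-empty set $\Delta$ of monomials that is closed under taking divisors. For an order ideal $\Delta$, put
$$
I_\Delta=\{F\in K[[X]]\mid \Delta\cap\supp F=\emptyset\},\qquad K[[\Delta]]=K[[X]]/I_\Delta.
$$
For $u\in\Delta$, let $\Delta_u$ be the order ideal $\{v\mid uv\in\Delta\}$.
\end{definition}

The set $I_\Delta$ is an ideal, since the coefficient of $v$ in a product depends only on the coefficients of the divisors of $v$ in the factors. We identify elements of $K[[\Delta]]$ with formal sums of monomials in $\Delta$. Directly from the definitions, for $u\in\Delta$ we have
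\begin{equation}\label{colon}
uF\in I_\Delta\iff F\in I_{\Delta_u},\qquad\text{and}\qquad I_{\Delta_w}\subseteq I_{\Delta_u}\ \text{ for all }w\mid u.
\end{equation}
For $Y\subseteq X$, let $f|_Y$ be the result of setting the variables outside $Y$ equal to $0$. The map $f\mapsto f|_Y$ is a ring endomorphism of $K[[\Delta]]$.

We shall work with three families of examples.

\medskip
\noindent\textbf{The Lucas ring.} Let $X=\{x_0,x_1,\ldots\}$, and let $\Delta$ consist of the monomials in which all exponents are less than $p$. Sending $n=\sum n_ip^i$, with $0\leq n_i<p$, to $\prod x_i^{n_i}$ gives a bijection $\N_0\to\Delta$. By Lucas's congruence, $p\nmid\binom nk$ if and only if $k_i\leq n_i$ for all $i$, and then $n-k$ has digits $n_i-k_i$. Hence $\cL_p(K)\cong K[[\Delta]]$. The monomial attached to $n$ has degree $s_p(n)$.

\medskip
\noindent\textbf{Regular convolutions.} We take Narkiewicz's classification \cite{Narkiewicz63} as the definition; see also \cite[\S2]{SnellmanGreedy}. For each prime $q$ we are given a partition $\pi_q$ of $\N$ into \emph{blocks}. A block is either a set $\{t,2t,\ldots,rt\}$, of \emph{length} $r$, or a set $\{t,2t,3t,\ldots\}$, of length $\infty$. The product of $f,g\colon\N\to K$ has the value $\sum f(m)g(n/m)$ at $n$. The sum runs over those $m\mid n$ such that, for each prime $q\mid m$, the exponents of $q$ in $m$ and in $n$ lie in the same block of $\pi_q$.

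Introduce a variable $x_{q,t}$ for each prime $q$ and each block of $\pi_q$, where $t$ is the least element of the block. We call $x_{q,t}$ a variable \emph{at} $q$. Let $\Delta$ consist of the monomials which, for each $q$, involve at most one variable at $q$, with exponent at most the length of its block. Replacing each $x_{q,t}$ by $q^t$ gives a bijection $\Delta\to\N$, under which the divisors of a monomial correspond to the integers $m$ in the sum above. So the ring is $K[[\Delta]]$.

The Dirichlet product is the case where every $\pi_q$ has a single block. The unitary convolution is the case where all blocks have length $1$, and we denote its ring by $\cU(K)$. In $\cU(K)$ the monomial attached to $n$ has degree $\omega(n)$, the number of distinct primes dividing $n$.

\medskip
\noindent\textbf{Square-free series.} If $\Delta$ is the set of square-free monomials in $X$, we write $\cB(X)$ for $K[[\Delta]]$. For countably infinite $X$ this is $\cL_2(K)$. Labelling the variables by distinct primes embeds it in $\cU(K)$.

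\medskip
We need two elementary facts.

\begin{lemma}\label{constant_term}
Let $K$ be a domain. An element $g\in K[[\Delta]]$ with non-zero constant term is not a zero divisor.
\end{lemma}

\begin{proof}
Let $h\neq0$, and choose $v\in\supp h$ of least degree. The coefficient of $v$ in $hg$ is $h_v$ times the constant term of $g$, which is non-zero.
\end{proof}

For a monomial $w=\prod x^{\beta_x}$, the \emph{Hasse derivative} $D_w\colon K[[X]]\to K[[X]]$ is defined by
\begin{equation}\label{hasse}
(D_wF)_v=F_{vw}\prod_{x\in X}\binom{\gamma_x+\beta_x}{\beta_x},\qquad\text{where }v=\prod x^{\gamma_x}.
\end{equation}
Almost all the binomial coefficients here equal $1$. Note that $D_1$ is the identity.

\begin{lemma}\label{derivatives}
Let $F,G\in K[[X]]$ and let $w$ be a monomial. Then:
\begin{enumerate}
\item The constant term of $D_wF$ is $F_w$.
\item If $w\in\Delta$ and $F\in I_\Delta$, then $D_wF\in I_{\Delta_w}$.
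\item $D_w(FG)=\sum_{ab=w}D_aF\cdot D_bG$, where $a,b$ run over monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are immediate from \eqref{hasse}. In the third, each coefficient on either side involves only finitely many coefficients of $F$ and $G$. By bilinearity we may therefore assume that $F$ and $G$ are monomials. The formula is then Vandermonde's identity, applied to each variable.
\end{proof}

\section{A McCoy theorem for monomial quotients}\label{sec:mccoy}

We prove Theorem \ref{thmB} for an arbitrary ideal in place of the element $f$. The ideal need not be finitely generated.

\begin{theorem}\label{mccoy}
Let $K$ be a domain and let $\Delta$ be an order ideal. Let $\fa$ be an ideal of $K[[\Delta]]$, and let $g\in K[[\Delta]]$ satisfy $\fa g=0$. If $u\in\supp g$ has degree $d$, then $u\,\fa^{d+1}=0$.
\end{theorem}

\begin{proof}
Let $\fA$ be the preimage of $\fa$ in $K[[X]]$, let $G\in K[[X]]$ be a lift of $g$, and put $J=I_{\Delta_u}$. For $F\in\fA$ we have $FG\in I_\Delta$. By Lemma \ref{derivatives}(2) and \eqref{colon}, it follows that $D_w(FG)\in J$ for every $w\mid u$. Thus Lemma \ref{derivatives}(3) gives
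\begin{equation}\label{leibniz}
F\cdot D_wG\equiv-\sum_{ab=w,\ a\neq1}D_aF\cdot D_bG\pmod J\qquad(F\in\fA,\ w\mid u).
\end{equation}

We claim that
$$
\fA^{\deg w+1}\cdot D_wG\subseteq J\qquad\text{for all }w\mid u,
$$
and we argue by induction on $\deg w$. For $w=1$ the sum in \eqref{leibniz} is empty, and the claim follows. Let $\deg w\geq1$ and let $H\in\fA^{\deg w}$. Every $b$ in the sum divides $u$ and satisfies $\deg b+1\leq\deg w$, so $H\cdot D_bG\in J$ by the induction hypothesis. Multiplying \eqref{leibniz} by $H$, we find $HF\cdot D_wG\in J$. The products $HF$ generate $\fA^{\deg w+1}$, which proves the claim.

Now take $w=u$. The constant term of $D_uG$ is $g_u\neq0$. By Lemma \ref{constant_term}, the image of $D_uG$ in $K[[X]]/J=K[[\Delta_u]]$ is not a zero divisor. Hence $\fA^{d+1}\subseteq J$. By \eqref{colon}, this says that $u\,\fa^{d+1}=0$.
\end{proof}

In characteristic zero, a second use of the same derivatives gives information about a higher power of $\fa$.

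\begin{proposition}\label{lcm}
In the setting of Theorem \ref{mccoy}, suppose that $K$ has characteristic zero. If a monomial $v\in\Delta$ occurs in an element of $\fa^{2d+1}$, then $\lcm(u,v)\notin\Delta$.
\end{proposition}

\begin{proof}
Keep the notation of the preceding proof, so that $\fA^{d+1}\subseteq J$. Put $w=\gcd(u,v)$. For $F_1,\ldots,F_{2d+1}\in\fA$, Lemma \ref{derivatives}(3) yields
$$
D_w(F_1\cdots F_{2d+1})=\sum_{w_1\cdots w_{2d+1}=w}D_{w_1}F_1\cdots D_{w_{2d+1}}F_{2d+1}.
$$
Since $\deg w\leq d$, in each term at least $d+1$ of the $w_i$ equal $1$. So each term lies in $\fA^{d+1}$. Every element of $\fA^{2d+1}$ is a finite sum of such products, and therefore $D_w(\fA^{2d+1})\subseteq J$.

Choose $H\in\fA^{2d+1}$ with $H_v\neq0$. By \eqref{hasse}, the coefficient of $v/w$ in $D_wH$ is $H_v$ times a positive integer, so it is non-zero. As $D_wH\in I_{\Delta_u}$, we must have $v/w\notin\Delta_u$. That is, $uv/w=\lcm(u,v)$ is not in $\Delta$.
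\end{proof}

Theorem \ref{mccoy} characterizes the zero divisors of $K[[\Delta]]$. The characterization extends to Noetherian coefficient rings. For ordinary power series over a Noetherian ring, McCoy's theorem was proved by Fields \cite{Fields71}.

\begin{corollary}\label{criterion}
Let $K$ be a domain or a Noetherian ring. An element $f\in K[[\Delta]]$ is a zero divisor if and only if $cuf^N=0$ for some $0\neq c\in K$, some $u\in\Delta$ and some $N\in\N$.
\end{corollary}

\begin{proof}
If $cuf^N=0$ with $N$ minimal, then $cuf^{N-1}$ is a non-zero element killed by $f$.

Conversely, let $fg=0$ with $g\neq0$. If $K$ is a domain, apply Theorem \ref{mccoy}. Suppose that $K$ is Noetherian. Let $C$ be the ideal generated by the coefficients of $g$, and let $\fp$ be an associated prime of the module $C$. Thus $\fp$ is the annihilator of some $0\neq c\in C$. By Nakayama's lemma $C_\fp/\fp C_\fp\neq0$, so there is a non-zero $K$-linear map from $C$ to the fraction field of $K/\fp$. Since $C$ is finitely generated, we may clear denominators and obtain a non-zero $K$-linear map $\varphi\colon C\to K/\fp$.

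The element $\sum\varphi(g_v)v$ of $(K/\fp)[[\Delta]]$ is non-zero, and it is killed by the image of $f$. By Theorem \ref{mccoy}, there are $u$ and $N$ such that all coefficients of $uf^N$ lie in $\fp$. Then $cuf^N=0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:lucas}

In this section we identify $\cL_p(K)$ with $K[[\Delta]]$, where $\Delta$ is the set of monomials in $x_0,x_1,\ldots$ whose exponents are all less than $p$.

\begin{theorem}\label{lucas_theorem}
Let $K$ be a domain, let $\fa$ be an ideal of $\cL_p(K)$, and suppose that $\fa*g=0$ for a function $g$ with $g(n)\neq0$. Then $\fa$ is nilpotent. If $K$ has characteristic zero, then $\fa^{2s_p(n)+1}=0$.
\end{theorem}

\begin{proof}
Let $u$ be the monomial attached to $n$, let $d=s_p(n)$ be its degree, and let $T$ be the finite set of variables dividing $u$. By Theorem \ref{mccoy}, we have $u\,\fa^{d+1}=0$. If $v\in\Delta$ involves no variable of $T$, then $uv\in\Delta$. Hence every monomial occurring in an element of $\fa^{d+1}$ involves a variable of $T$. In a product of $(p-1)|T|+1$ such monomials, some variable has exponent at least $p$. So $\fa^{(d+1)((p-1)|T|+1)}=0$.

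Now suppose that $K$ has characteristic zero. For every $v\in\Delta$ we have $\lcm(u,v)\in\Delta$. By Proposition \ref{lcm}, no monomial occurs in any element of $\fa^{2d+1}$.
\end{proof}

Theorem \ref{thmA} is the case of a principal ideal. A ring in which every zero divisor is nilpotent has a primary zero ideal, and the radical of a primary ideal is prime. This gives:

\begin{corollary}\label{lucas_prime}
Let $K$ be a domain. The zero divisors of $\cL_p(K)$ form a prime ideal, namely the nilradical. An ideal of $\cL_p(K)$ has a non-zero annihilator if and only if it is nilpotent.
\end{corollary}

The exponents in Theorems \ref{thmA} and \ref{thmB} cannot be lowered in general.

\begin{proposition}\label{sharp}
Let $K$ be a domain of characteristic zero, and let $d\in\N$ be divisible by $p-1$. There are $f,g\in\cL_p(K)$ and a monomial $u\in\supp g$ of degree $d$ such that $fg=0$, $uf^d\neq0$ and $f^{2d}\neq0$.
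\end{proposition}

\begin{proof}
Write $d=k(p-1)$, and put
$$
f=x_0+\cdots+x_{2k-1},\qquad g_j=\sum_{i=0}^{p-1}(-1)^ix_{2j}^{p-1-i}x_{2j+1}^i,\qquad g=g_0\cdots g_{k-1}.
$$
We have $(x_{2j}+x_{2j+1})g_j=x_{2j}^p\pm x_{2j+1}^p=0$ for each $j$, so $fg=0$. The monomial $u=(x_0x_2\cdots x_{2k-2})^{p-1}$ occurs in $g$. By the multinomial theorem, both $uf^d$ and $f^{2d}$ are positive integer multiples of $(x_0x_1\cdots x_{2k-1})^{p-1}$.
\end{proof}

\noindent\textbf{Remark:} In contrapositive form, Theorem \ref{thmA} says that if $f^{2d+1}\neq0$, then every function killed by $f$ vanishes at all integers of digit sum at most $d$. Take $p=2$ and $f=x_1+\cdots+x_N$, so that $f^N\neq0$. We find that multiplication by $f$ is injective on square-free forms of degree $d$ when $2d+1\leq N$. This is the theorem of Gottlieb and Kantor \cite{Gottlieb66,Kantor72} on the rank of the inclusion matrix of $d$-subsets against $(d+1)$-subsets.

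\section{Regular convolutions}\label{sec:regular}

Fix a domain $K$ and a regular convolution, and write its ring as $K[[\Delta]]$, as in \S\ref{sec:preliminaries}. Call a prime $q$ \emph{free} if $\pi_q$ has a single block, which is then all of $\N$. Call $q$ \emph{bounded} if there is $r_q\in\N$ such that all blocks of $\pi_q$ have length at most $r_q$.

\begin{theorem}\label{regular_theorem}
The following conditions are equivalent:
\begin{enumerate}
\item Every prime is free or bounded.
\item Every ideal of $K[[\Delta]]$ with a non-zero annihilator is nilpotent.
\item Every zero divisor of $K[[\Delta]]$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\fa g=0$ with $g\neq0$. Choose $u\in\supp g$, of degree $d$, and let $T$ be the finite set of bounded primes at which $u$ has a variable. Suppose that $v\in\Delta$ has no variable at a prime of $T$. Then at each bounded prime at most one of $u,v$ has a variable, and at a free prime membership in $\Delta$ imposes no condition. So $uv\in\Delta$.

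By Theorem \ref{mccoy}, every monomial occurring in an element of $\fa^{d+1}$ therefore has a variable at a prime of $T$. Put $r=1+\sum_{q\in T}r_q$. A product of $r$ such monomials has degree greater than $r_q$ in the variables at some $q\in T$, and so is not in $\Delta$. Hence $\fa^{(d+1)r}=0$. This proves (2), and (2) clearly implies (3).

Finally, suppose that some prime $q$ is neither free nor bounded. Then $\pi_q$ has a block $B$ such that the lengths of the remaining blocks have no finite upper bound. Indeed, if there is an infinite block we take $B$ to be any other block, and otherwise any $B$ will do. Let $y$ be the variable of $B$, and let $f$ be the sum of all the other variables at $q$. Distinct variables at $q$ have product zero, so $yf=0$. For the same reason $f^N=\sum x^N$, where $x$ runs over the variables of the blocks other than $B$ of length at least $N$. This sum is non-empty for every $N$. So $f$ is a zero divisor that is not nilpotent, and (3) fails.
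\end{proof}

For the unitary convolution, the exponent of Theorem \ref{thmA} is valid in every characteristic.

\begin{corollary}\label{unitary}
Let $K$ be a domain. The zero divisors of $\cU(K)$ form a prime ideal, namely the nilradical. If $f\oplus g=0$ and $g(n)\neq0$, then $f^{2\omega(n)+1}=0$.
\end{corollary}

\begin{proof}
Every prime is bounded, so the first assertion follows from Theorem \ref{regular_theorem}. For the second, let $u$ be the monomial attached to $n$, let $d=\omega(n)$, and let $Y$ be the set of variables at primes not dividing $n$. Write $f=f|_Y+h$. Since $uf^{d+1}=0$, no monomial in the variables $Y$ occurs in $f^{d+1}$. Hence $(f|_Y)^{d+1}=0$.

Every monomial of $h$ has a variable at one of the $d$ primes dividing $n$. Among any $d+1$ such monomials, two have a variable at the same prime, so $h^{d+1}=0$. The binomial theorem now gives $f^{2d+1}=0$.
\end{proof}

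\section{A square-zero series and Snellman's question}\label{sec:snellman}

Throughout this section $K$ is a domain. A function $f\in\cU(K)$ is of polynomial type precisely when there is $M\in\N$ such that $f(n)=0$ for all $n$ coprime to $M$. These functions form an ideal $\mathcal P$, contained in the nilradical $\mathcal N$. If the support of $f$ contains infinitely many pairwise coprime integers, then $f\notin\mathcal P$.

Our construction iterates the following quadratic form. Up to normalization, it is the form that Ambainis iterates in \cite{Ambainis06} to build Boolean functions of low degree.

\begin{lemma}\label{gadget}
Let $a,b,y,z$ be elements of a ring with $a^2=b^2=y^2=z^2=0$. Then
$$
(ab+ay-bz+yz)^2=0.
$$
\end{lemma}

\begin{proof}
In the expansion, a product of two terms with a common letter vanishes. What remains is $2(ab)(yz)-2(ay)(bz)=0$.
\end{proof}

Two of the four terms matter for us. The term $ab$ will provide monomials of finite degree, and the term $yz$ will provide monomials that avoid both $a$ and $b$.

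Let $W$ be the set of finite words in the letters $0,1$, including the empty word $\varepsilon$, and let $|w|$ denote the length of a word $w$. Let $X=\{a_w,b_w\mid w\in W\}$.

\begin{proposition}\label{tree_series}
There is $F\in\cB(X)$, with coefficients in $\{0,1,-1\}$, such that $F^2=0$ and such that for every $n\in\N_0$ the monomial
$$
m_n=\prod_{|w|=n}a_wb_w
$$
has coefficient $1$ in $F$.
\end{proposition}

\begin{proof}
For $w\in W$ and $n\in\N_0$, define $F_w^{(n)}\in\cB(X)$ by $F_w^{(0)}=0$ and
\begin{equation}\label{recursion}
F_w^{(n+1)}=a_wb_w+a_wF_{w0}^{(n)}-b_wF_{w1}^{(n)}+F_{w0}^{(n)}F_{w1}^{(n)}.
\end{equation}
Say that the variables $a_{ww'},b_{ww'}$ have \emph{depth $|w'|$ below $w$}. We prove the following statements by induction on $n$, for all $w$ at once.
\begin{enumerate}
\item $F_w^{(n)}$ is a polynomial in the variables of depth less than $n$ below $w$, with coefficients in $\{0,1,-1\}$.
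\item $(F_w^{(n)})^2=0$.
\item Setting the variables of depth $n$ below $w$ equal to $0$ turns $F_w^{(n+1)}$ into $F_w^{(n)}$.
\item Setting the variables of depth less than $n$ below $w$ equal to $0$ turns $F_w^{(n+1)}$ into $\prod_{|w'|=n}a_{ww'}b_{ww'}$.
\end{enumerate}
For $n=0$ all four are clear, since $F_w^{(1)}=a_wb_w$. Assume that they hold for $n$.

The polynomials $F_{w0}^{(n)}$ and $F_{w1}^{(n)}$ involve disjoint sets of variables, and neither involves $a_w$ or $b_w$. So each of the four terms in \eqref{recursion} has coefficients in $\{0,1,-1\}$. The four terms have disjoint supports, because they differ in which of $a_w,b_w$ they contain. This gives (1) for $n+1$. Lemma \ref{gadget} gives (2).

The variables of depth $n+1$ below $w$ are those of depth $n$ below $w0$ or $w1$. Hence (3) for $n+1$ follows by applying the induction hypothesis to $F_{w0}^{(n+1)}$ and $F_{w1}^{(n+1)}$ in the recursion for $F_w^{(n+2)}$. For (4), setting $a_w=b_w=0$ in that recursion leaves $F_{w0}^{(n+1)}F_{w1}^{(n+1)}$, and the induction hypothesis applies to both factors.

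Now let $X_n=\{a_w,b_w\mid |w|<n\}$. Every monomial is a monomial in some $X_n$. By (1) and (3), there is therefore a unique $F\in\cB(X)$ with $F|_{X_n}=F_\varepsilon^{(n)}$ for all $n$, and its coefficients lie in $\{0,1,-1\}$. By (2),
$$
(F^2)|_{X_n}=(F_\varepsilon^{(n)})^2=0
$$
for all $n$, so $F^2=0$. By (4), the coefficient of $m_n$ in $F_\varepsilon^{(n+1)}$, and hence in $F$, is $1$.
\end{proof}

\begin{theorem}\label{counterexample}
There is $f\in\cU(K)$, with values in $\{0,1,-1\}$, such that $f\oplus f=0$ and $f(n)=1$ for infinitely many pairwise coprime integers $n$. In particular, $\mathcal P\neq\mathcal N$.
\end{theorem}

\begin{proof}
Label the variables of $X$ by distinct primes, and let $f$ be the image of $F$ under the resulting embedding $\cB(X)\to\cU(K)$. The monomials $m_0,m_1,\ldots$ involve pairwise disjoint sets of variables, so they correspond to pairwise coprime integers greater than $1$.
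\end{proof}

The same series gives an example in the Lucas ring. Enumerate $X$, and send its $i$-th element to $x_i^{p-1}$, whose square is zero. The image of $F$ is a function of square zero in $\cL_p(K)$ whose support contains multiples of every power of $p$. Thus the nilradical of $\cL_p(K)$ is strictly larger than the ideal generated by the variables.

For the rest of the section, $K$ has characteristic zero. The gap between $\mathcal P$ and $\mathcal N$ is then large.

\begin{corollary}
For each $k\in\N$ there is $f\in\cU(K)$ with $f^{k+1}=0$ and $f^k\notin\mathcal P$. Consequently, the ideal $\mathcal N/\mathcal P$ of $\cU(K)/\mathcal P$ is not finitely generated.
\end{corollary}

\begin{proof}
Let $f_1,\ldots,f_k$ be copies of the function in Theorem \ref{counterexample}, built from disjoint sets of primes, and put $f=f_1+\cdots+f_k$. Then $f^{k+1}=0$ and $f^k=k!\,f_1\cdots f_k$. For each $n$, the product of the $k$ copies of $m_n$ occurs in $f^k$, and these products correspond to pairwise coprime integers. So $f^k\notin\mathcal P$. The last assertion holds because a finitely generated ideal consisting of nilpotent elements is nilpotent.
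\end{proof}

The monomial $m_n$ has degree $2^{n+1}$. We next show that degrees must be unbounded in any counterexample. Here we use the main theorem of \cite{Pouzet08}, in the following form.

\begin{theorem}[Pouzet]\label{pouzet}
Let $K$ be a field of characteristic zero and let $E$ be an infinite set of variables. If $f,g\in\cB(E)$ are non-zero and homogeneous, and $fg=0$, then there is a finite set $T\subseteq E$ such that every monomial occurring in $f$ or $g$ involves a variable of $T$.
\end{theorem}

For $f\in\cU(K)$, let $f_{[d]}$ denote its homogeneous component of degree $d$. This is the function that agrees with $f$ where $\omega(n)=d$ and vanishes elsewhere.

\begin{proposition}\label{bounded_degree}
Let $f\in\cU(K)$ be a zero divisor. Then $f_{[d]}\in\mathcal P$ for all $d$. In particular, if $\omega$ is bounded on the support of $f$, then $f$ is of polynomial type.
\end{proposition}

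\begin{proof}
By Corollary \ref{unitary}, $f$ is nilpotent, so $f(1)=0$. Passing to the fraction field, we may assume that $K$ is a field. Suppose that $f_{[d]}\notin\mathcal P$, with $d\geq1$ minimal. Choose $M$ such that $f(n)=0$ whenever $\omega(n)<d$ and $\gcd(n,M)=1$. Since $f_{[d]}\notin\mathcal P$, we can choose $n_1,n_2,\ldots$ in the support of $f_{[d]}$ with each $n_j$ coprime to $Mn_1\cdots n_{j-1}$.

Let $E$ be the set of variables appearing in the monomials attached to the $n_j$. These variables are at distinct primes, so $h=f|_E$ may be viewed as an element of $\cB(E)$. It is nilpotent, and its lowest non-zero homogeneous component is $h_{[d]}$. Hence $h_{[d]}$ is nilpotent as well. Let $k\geq2$ be minimal with $h_{[d]}^k=0$. Theorem \ref{pouzet}, applied to $h_{[d]}$ and $h_{[d]}^{k-1}$, gives a finite set of variables meeting every monomial of $h_{[d]}$. This is impossible, since the monomials attached to the $n_j$ occur in $h_{[d]}$ and are pairwise coprime.
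\end{proof}

No condition on the support alone can characterize the zero divisors. To see this, suppose that $h\in\cU(K)$ has values in $\N_0$ and is non-zero at infinitely many pairwise coprime integers $n_1,n_2,\ldots$. Then
\begin{equation}\label{positive}
h^k(n_1\cdots n_k)\geq h(n_1)\cdots h(n_k)>0\qquad\text{for all }k.
\end{equation}
So $h$ is not nilpotent, and by Corollary \ref{unitary} it is not a zero divisor. This applies to $h=|f|$, where $f$ is the square-zero function of Theorem \ref{counterexample}.

Now that $\cU(K)/\mathcal N$ is known to be a domain, one may ask whether the theorem of Cashwell and Everett carries over to it. It does not.

\begin{proposition}\label{not_ufd}
The domain $\cU(K)/\mathcal N$ contains an infinite strictly ascending chain of principal ideals. In particular, it is not a unique factorization domain.
\end{proposition}

\begin{proof}
Let $y_j$ be the indicator function of the $j$-th prime, and put
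$$
\ell=\sum_{j\geq1}y_j,\qquad h_k=\sum_{j\geq k}y_j\ell^{\,j-k}\quad(k\in\N).
$$
The terms of $h_k$ are homogeneous of distinct degrees, so $h_k$ is well defined. It has values in $\N_0$. For each $j\geq k$, its support contains the product of the $j$-th prime with any $j-k$ other distinct primes. The support therefore contains infinitely many pairwise coprime integers, and $h_k\notin\mathcal N$ by \eqref{positive}.

We have $h_k=y_k+\ell h_{k+1}$ and $y_k\in\mathcal N$. So $h_k=\ell h_{k+1}$ in the domain $\cU(K)/\mathcal N$. The image of $\ell$ is not a unit, since $\ell$ and all elements of $\mathcal N$ vanish at $1$. Hence $(h_1)\subsetneq(h_2)\subsetneq\cdots$ in $\cU(K)/\mathcal N$.
\end{proof}

The functions $h_k$ used here lie in the ideal $\mathcal Q$ of functions all of whose homogeneous components are of polynomial type. Together with Theorem \ref{counterexample} and Proposition \ref{bounded_degree}, this shows that $\mathcal P\subsetneq\mathcal N\subsetneq\mathcal Q$. The obstruction in Proposition \ref{not_ufd} thus disappears modulo $\mathcal Q$. We leave open whether $\cU(\C)/\mathcal Q$ is a unique factorization domain.

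\end{document}
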